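\documentclass{amsart}
\usepackage{amssymb,latexsym,enumerate}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ex}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lp}[2]{\Vert #1 \Vert_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\Part}[2]{\smallskip\noindent\textbf{Part #1:} (\emph{#2})}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} (\emph{#2})}

\begin{document}

\title[Dispersion of Gauge Fields]
{Dispersion of Finite Energy Yang--Mills--Higgs Fields in Two Space Dimensions}
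\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite energy Yang--Mills and defocusing Yang--Mills--Higgs fields on $\R^{1+2}$ disperse in the sense of time averages, with a logarithmic bound that depends only on the energy. No smallness, symmetry, or weighted norms are assumed. In particular there are no classical glueballs in two space dimensions.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

This paper concerns the long time behavior of large gauge fields on $(2+1)$ dimensional Minkowski space. In three space dimensions, Coleman and Glassey--Strauss showed in the 1970s that a classical Yang--Mills field cannot hold itself together: its local energy tends to zero. In two space dimensions solutions have been known to be global for over forty years, but whether they disperse has remained open. We show that every finite energy solution does, on average in time.

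The first obstacle is the loss of conformal invariance. In the plane the virial identity sees only the magnetic field, and it sees this field only in the rest frame of a hypothetical lump, whose position and velocity are unknown. We deal with this by a Morawetz estimate which is cubic in the energy momentum tensor and selects the rest frame automatically. A gauge covariant elliptic estimate then recovers the electric field.

The second obstacle is that linear theory is a poor guide. Two dimensional waves decay so slowly that a nonabelian field cannot carry a general radiation profile to infinity, however small its amplitude (see Proposition \ref{rad_prop}). Our arguments therefore make no comparison with free waves, and they never fix a gauge.

We begin with the assumptions and results, and turn to earlier work afterwards.

\subsection{Basic Notation and Assumptions}

Let $G$ be a compact Lie group whose Lie algebra $\g$ carries an invariant inner product, and let $W$ be a finite dimensional real orthogonal representation of $G$. Both inner products are written $\la\cdot,\cdot\ra$. Greek indices run over $0,1,2$ and are raised with $\eta=\mathrm{diag}(-1,1,1)$. Latin indices run over $1,2$, and repeated indices are summed. A $\g$ valued one form $A$ on $\R^{1+2}$ defines covariant derivatives $D_\mu=\partial_\mu+A_\mu$ with curvature $F_{\mu\nu}=[D_\mu,D_\nu]$. The Yang--Mills--Higgs system for $A$ and $\phi:\R^{1+2}\to W$ is:
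\begin{equation}
D^\mu F_{\mu\nu}=J_\nu\ ,\qquad D^\mu D_\mu\phi=V'(\phi)\ ,\qquad
\hbox{where\ \ }\la J_\nu,a\ra=\la D_\nu\phi,a\phi\ra\ \hbox{ for all }a\in\g\ .\label{YMH}
\end{equation}

\begin{assum}[Defocusing potential]\label{V_assum}
The function $V$ is smooth and $G$ invariant, and for some $c>0$ and $2\leq q_0\leq q_1<\infty$:
\begin{equation}
V(\phi)\geq c|\phi|^{q_0}\ ,\qquad 2V(\phi)\leq\la\phi,V'(\phi)\ra\leq q_1V(\phi)\ .\label{V_cond}
\end{equation}
\end{assum}

Our main example is $W=\{0\}$, which is the pure Yang--Mills equation. In that case we take $q_0=q_1=2$. Any nonzero polynomial $V=\sum_{k\geq1}c_k|\phi|^{2k}$ with $c_k\geq0$ is also allowed, so the massive Maxwell--Klein--Gordon system is included. Integrating \eqref{V_cond} along rays gives $V\leq C(|\phi|^2+|\phi|^{q_1})$.

The electric and magnetic fields are $E_i=F_{0i}$ and $B=F_{12}$. The Hodge dual of $F$ is, up to sign, the one form $(\Theta_0,\Theta_1,\Theta_2)=(B,E_2,-E_1)$. In terms of $\Psi_\mu=(\Theta_\mu,D_\mu\phi)\in\g\oplus W$ the usual energy momentum tensor reads:
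\begin{equation}
\TT_{\mu\nu}=\la\Psi_\mu,\Psi_\nu\ra-\eta_{\mu\nu}\big(\tfrac12\la\Psi_\alpha,\Psi^\alpha\ra+V(\phi)\big)\ .\label{EM}
\end{equation}
The energy and momentum densities are:
\[
e=\TT^{00}=\tfrac12\big(|E|^2+|B|^2+|D_t\phi|^2+|D_x\phi|^2\big)+V(\phi)\ ,\qquad p^i=\TT^{0i}=-\la\Psi_0,\Psi_i\ra\ .
\]
A \emph{finite energy solution} is a smooth solution of \eqref{YMH} on $\R^{1+2}$ with $\En=\int e(0,x)\,dx<\infty$.

We write $\DD_r(y)$ for the disc of radius $r$ about $y$, and $\DD_r=\DD_r(0)$. Throughout, $\chi$ is a fixed smooth radial function on $\R$ or $\R^2$ with $0\leq\chi\leq1$, equal to $1$ on $|x|\leq1$ and compactly supported in $|x|<2$. Constants implicit in $\lesssim$ may depend on $G,W,V$ and on an upper bound for $\En$. The exceptions are Section \ref{rest_sect} and the Appendix, where all dependence on the energy is displayed.

\subsection{Measures of concentration}

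We use two gauge invariant quantities, both uniform in space.

\begin{defn}[Excess energy]
For $\rho\geq1$ set:
\begin{equation}
\Ex_\rho(t)=\sup_{y\in\R^2}\Big(\int_{\DD_\rho(y)}e\,dx-\Big|\int_{\DD_\rho(y)}p\,dx\Big|\Big)
=\sup_{y\in\R^2}\ \min_{|\omega|=1}\int_{\DD_\rho(y)}(e-\omega\cdot p)\,dx\ .\label{excess}
\end{equation}
\end{defn}

Since $|p|\leq e$ we have $0\leq\Ex_\rho\leq\En$, and $\Ex_\rho$ increases with $\rho$. This quantity detects any lump of positive rest mass, wherever it is located.

\begin{defn}[Weak curvature norm]
At a fixed time set:
\[
\lp{F(t)}{\mathcal X}=\sup_{\mu,\nu,\psi}\Big|\int\la F_{\mu\nu}(t),\psi\ra\,dx\Big|\ ,
\]
where $\psi:\R^2\to\g$ is smooth, is supported in some disc of radius one, and obeys $\lp{\psi}{L^\infty}+\lp{D_x\psi}{L^2}\leq1$.
\end{defn}

\subsection{Main Results I: Decay estimates}

Our central estimate is the following.

\begin{thm}[Decay of the Excess Energy]\label{main_thm}
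There exists $\delta=\delta(q_0,q_1)\in(0,1)$ such that for every finite energy solution, and every time interval $I$ of length $T\geq3$:
\begin{equation}
\frac1T\int_I\Ex_\rho(t)\,dt\ \lesssim\ \rho^{-1}\ ,\qquad\hbox{where\ \ }\rho=(\log T)^\delta\ .\label{main_est}
\end{equation}
\end{thm}

From this we obtain decay of the local energy and of the fields themselves.

\begin{thm}[Local Energy Decay and Uniform Dispersion]\label{decay_thm}
With $I,T,\rho$ as in Theorem \ref{main_thm}, every finite energy solution has the following properties.
\begin{enumerate}[I)]
\item For any Lipschitz curve $y:\R\to\R^2$ with $|\dot y|\leq\lambda<1$:
\begin{equation}
\frac1T\int_I\int_{\DD_1(y(t))}e\,dxdt\ \lesssim\ (1-\lambda)^{-1}\rho^{-\frac12}\ .\label{LE_est}
\end{equation}
\item The curvature satisfies:
\begin{equation}
\frac1T\int_I\lp{F(t)}{\mathcal X}\,dt\ \lesssim\ \rho^{-\frac1{3q_0}}\ .\label{F_est}
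\end{equation}
\item For each $q_0<q<\infty$ there is $\kappa=\kappa(q,q_0)>0$ such that:
\begin{equation}
\frac1T\int_I\lp{\phi(t)}{L^q(\R^2)}\,dt\ \lesssim_q\ \rho^{-\kappa}\ .\label{phi_est}
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The momentum cannot be dropped from \eqref{excess}, and one cannot allow $\lambda=1$ in \eqref{LE_est}. Indeed, for any $T$ a Maxwell wave packet of unit energy and sufficiently high frequency keeps most of its energy in a moving unit disc for time $T$. Some condition on $V$ is also needed, because symmetry breaking potentials admit static vortices \cite{JT}.
\end{rem}

\begin{rem}
The theorems give decay along a set of times of density one. We do not prove decay along \emph{every} sequence $t\to\infty$, and this remains open. We also do not treat a nonzero Higgs field with $V\equiv0$.
\end{rem}

\subsection{Main Results II: Lumps and radiation}

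The next statement is the two dimensional form of Coleman's theorem.

\begin{thm}[There Are No Classical Glueballs in the Plane]\label{lump_thm}
Consider a finite energy solution with $\En>0$.
\begin{enumerate}[I)]
\item There exists $\beta>0$ such that for every $\rho\geq1$:
\begin{equation}
\liminf_{t\to\infty}\ \sup_{y\in\R^2}\int_{\DD_\rho(y)}e\,dx\ \leq\ \En-\beta\ .\label{no_lump}
\end{equation}
In particular the solution is not periodic in time, even up to gauge transformations and Euclidean motions.
\item Suppose in addition that $W=\{0\}$, $\int p(0,x)\,dx=0$, and $\int|x|^2e(0,x)\,dx<\infty$. Then there is $b>0$ such that for all sufficiently large $t$:
\begin{equation}
\int|x|^2e(t,x)\,dx\ \geq\ b\,t^{\frac43}\ .\label{spread}
\end{equation}
\end{enumerate}
\end{thm}

Finally we record an obstruction to linear scattering. Let $(r,\theta)$ be polar coordinates, and let subscripts $r$ and $\perp$ denote components along the unit radial and angular vectors.

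\begin{prop}[Radiation Fields Commute]\label{rad_prop}
Consider a finite energy solution with $W=\{0\}$, regarded at each time as a function of $(s,\theta)$ where $s=r-t$. Suppose that as $t\to\infty$ the component $A_r$ stays bounded in $L^2_{loc}(dsd\theta)$, and that:
\[
\sqrt r\,(A_\perp,E_\perp)\ \to\ (a,-\partial_sa)\qquad\hbox{in\ \ }L^2_{loc}(dsd\theta)\ .
\]
Then $[a,\partial_sa]=0$ almost everywhere.
\end{prop}

The hypothesis is the behavior predicted by linear theory. When $\g$ is nonabelian the conclusion excludes arbitrarily small profiles, such as $a=f_1(s)a_1+f_2(s)a_2$ with $[a_1,a_2]\neq0$ and $f_1f_2'\not\equiv f_1'f_2$.

\subsection{Remarks on earlier work}

Deser \cite{De} ruled out static finite energy Yang--Mills fields outside of four space dimensions. On $\R^{1+3}$ time dependent lumps were excluded by Coleman \cite{C} and Weder \cite{We}. Glassey--Strauss \cite{GS1} then proved local energy decay for all finite energy solutions. Their paper \cite{GS2} treats a coupled scalar field under the condition $0\leq2V\leq\la\phi,V'\ra$, which we have adopted in \eqref{V_cond}. Pointwise decay is now known there for large weighted data, see Wei--Yang--Yu \cite{WYY} and the references therein. These works rest on the vanishing of the trace of the Yang--Mills energy momentum tensor. On $\R^{1+2}$ that trace is $\frac12(|B|^2-|E|^2)$, which has no sign.

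In two space dimensions, global existence is due to Moncrief \cite{Mo} for Maxwell--Klein--Gordon and to Ginibre--Velo \cite{GV} for Yang--Mills--Higgs. Wei--Yang \cite{WY} have proved decay for the Chern--Simons--Higgs system, where the gauge field does not propagate. For a symmetry breaking potential, asymptotic stability of the abelian vortex is studied in \cite{LPPSS}. We know of no previous decay theorem for nonabelian Yang--Mills fields on $\R^{1+2}$, even for small data. Exactly periodic and well localized fields are within reach of the classical virial identity, so the real difficulty is a moving lump immersed in radiation. Note that the quantum theory in this dimension is expected to have massive glueballs \cite{F}.

The result closest in form to ours is that of Lindblad--Tao \cite{LT}, who proved averaged $L^\infty$ decay for the defocusing scalar wave equation on $\R^{1+1}$. They locate a lump on a Lipschitz worldline, find its velocity by Rademacher's theorem, and apply a virial identity adapted to that velocity. This gives no explicit rate. Our identity \eqref{trace_iden} is a covariant version of the combination they use, while Proposition \ref{mor_prop} replaces the differentiation argument.

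We also borrow several other ideas. Interaction Morawetz estimates originate in \cite{CKSTT}, and versions with more than two particles appear in \cite{CHVZ}. Dodson \cite{Do} uses a truncated two point functional for the wave equation, and we follow the same device of averaging logarithmically over the truncation scale. We have not seen the three point functional \eqref{three_pt} elsewhere. The tensor \eqref{EM} has the same algebraic form as for wave maps, where one likewise begins by showing that a timelike derivative is small \cite{ST}. Proposition \ref{rest_prop} is a nonlinear counterpart of the stationary local energy estimates for scalar waves, in which a time derivative controls the local energy through elliptic theory (see \cite{MTT} and \cite[Appendix 2]{OS}). Apart from standard elliptic theory and Sobolev inequalities the proofs below are self-contained.

\subsection{Outline of the paper}

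Section \ref{alg_sect} collects the algebraic identities and flux bounds we need.

In Section \ref{mor_sect} we prove the three point Morawetz estimate. It says that at most times and scales the magnetic field is small in the local rest frame.

In Section \ref{rest_sect} we show that a small magnetic field on a large disc forces the full energy to be small on a smaller disc.

Section \ref{main_sect} combines these two estimates to give Theorem \ref{main_thm}.

In Section \ref{field_sect} we deduce Theorem \ref{decay_thm}, and in Section \ref{lump_sect} we prove Theorem \ref{lump_thm} and Proposition \ref{rad_prop}.

The Appendix contains some elementary covariant elliptic inequalities.


\section{Formulas for the Energy Momentum Tensor}\label{alg_sect}

\subsection{Pointwise identities}

From now on $\Delta=D_iD_i$, $\dv Y=D_iY_i$, and $\curl Y=D_1Y_2-D_2Y_1$ denote \emph{covariant} operators. We also set $j^\mu=\la\phi,D^\mu\phi\ra$. For a constant vector $P\in\R^{1+2}$ define:
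\begin{equation}
m^2=-P_\mu P^\mu\ ,\qquad\Pi^{\mu\nu}=m^2\eta^{\mu\nu}+P^\mu P^\nu\ ,\qquad
d(P)=|P^\mu\Theta_\mu|^2+\Pi^{\mu\nu}\la D_\mu\phi,D_\nu\phi\ra\ .\label{d_def}
\end{equation}
We use without comment that $\partial_\mu\TT^{\mu\nu}=0$, and that $\TT(X,Y)\geq0$ for future causal $X,Y$. In particular $|\TT^{\mu\nu}|\leq e$.

\begin{lem}[Basic identities]
Every smooth solution of \eqref{YMH} satisfies:
\begin{subequations}
\begin{gather}
\dv E=-J_0\ ,\qquad D_tB=\curl E\ ,\label{maxwell}\\
D_t^2B=\Delta B+2[E_1,E_2]-\curl J\ ,\label{B_wave}\\
\partial_\mu j^\mu=-|D_t\phi|^2+|D_x\phi|^2+\la\phi,V'(\phi)\ra\ ,\label{j_iden}\\
e-p^1=\tfrac12\big(|B+E_2|^2+|E_1|^2+|D_t\phi+D_1\phi|^2+|D_2\phi|^2\big)+V(\phi)\ ,\label{null_iden}\\
\Pi_{\mu\nu}\TT^{\mu\nu}+m^2\partial_\mu j^\mu=d(P)+m^2\big(\la\phi,V'(\phi)\ra-2V(\phi)\big)\ .\label{trace_iden}
\end{gather}
\end{subequations}
If $P$ is future timelike, and primes refer to a Lorentz frame with $\partial_{t'}=P/m$, then:
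\begin{equation}
d(P)=m^2\big(|B'|^2+|D_{x'}\phi|^2\big)\ .\label{d_rest}
\end{equation}
In particular $d(P)\geq0$ on the closed future cone.
\end{lem}

\begin{proof}
Line \eqref{maxwell} consists of the $\nu=0$ equation in \eqref{YMH} and the Bianchi identity. The equations with $\nu=1,2$ read $D_tE_1=-D_2B-J_1$ and $D_tE_2=D_1B-J_2$. Applying $D_t$ to the Bianchi identity and using $[D_t,D_i]=[E_i,\cdot\,]$ gives \eqref{B_wave}. Formula \eqref{j_iden} follows from the equation for $\phi$, and \eqref{null_iden} follows by completing a square.

For \eqref{trace_iden} let $Q=\la\Psi_\alpha,\Psi^\alpha\ra$. By \eqref{EM}:
\[
\TT^\mu_{\ \mu}=-\tfrac12Q-3V\ ,\qquad\TT(P,P)=|P^\mu\Psi_\mu|^2+m^2\big(\tfrac12Q+V\big)\ .
\]
Hence $\Pi_{\mu\nu}\TT^{\mu\nu}=|P^\mu\Psi_\mu|^2-2m^2V$, and we add $m^2$ times \eqref{j_iden}. Finally, $d(P)$ is a Lorentz scalar, and in the rest frame $\Pi=m^2\,\mathrm{diag}(0,1,1)$. This gives \eqref{d_rest}.
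\end{proof}

\subsection{Fluxes}

\begin{lem}[Comparison of fluxes]\label{flux_lem}
Let $\Sigma,\Sigma'$ be discs in spacelike planes with future unit normals $n,n'$. Suppose $\Sigma$ lies in the double cone of dependence of $\Sigma'$. Then for any constant future causal vector $X$:
\begin{equation}
\int_\Sigma\TT(X,n)\ \leq\ 2\int_{\Sigma'}\TT(X,n')\ .\label{flux}
\end{equation}
In particular, with $\gamma=-n^\mu n'_\mu$:
\begin{equation}
\int_\Sigma\TT(n,n)\ \leq\ 4\gamma\int_{\Sigma'}\TT(n',n')\ .\label{flux2}
\end{equation}
For a finite energy solution $\int e\,dx$ and $\int p\,dx$ are conserved, and the energy in a frame with Lorentz factor $\gamma$ is at most $4\gamma\En$.
\end{lem}

\begin{proof}
The current $-\TT^{\mu\nu}X_\nu$ is future causal and divergence free. Integrate its divergence over the part of the upper cone of dependence which lies below the plane of $\Sigma$. The flux through the null boundary is outgoing. Thus the flux through the part of $\Sigma$ above the plane of $\Sigma'$ is at most the flux through $\Sigma'$. The part below is handled in the same way, which gives \eqref{flux}.

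For \eqref{flux2} take $X=n$ and use $\TT(n,n')\leq2\gamma\TT(n',n')$, which is a consequence of $|p|\leq e$ in the frame of $n'$. Taking $\Sigma'$ to be a large disc in $t=0$ bounds the energy on every spacelike plane. Conservation then follows by testing $\partial_\mu\TT^{\mu\nu}=0$ against $\chi(x/R)$ and letting $R\to\infty$.
\end{proof}


\section{A Three Point Morawetz Estimate}\label{mor_sect}

Fix a finite energy solution. For $R\geq1$ and $z\in\R^2$ let $\chi_{R,z}(x)=\chi((x-z)/R)$, and define:
\begin{equation}
P^\mu_{R,z}(t)=\int\chi_{R,z}\,\TT^{0\mu}\,dx\ ,\qquad
\mathcal D_{R,z}(t)=\int\chi_{R,z}\,d\big(P_{R,z}(t)\big)\,dx\ .\label{P_def}
\end{equation}
The vector $P_{R,z}$ lies in the closed future cone, so $\mathcal D_{R,z}\geq0$. The conservation laws and Fubini's theorem give:
\begin{equation}
|P_{R,z}|\lesssim P^0_{R,z}\lesssim1\ ,\qquad|\partial_tP_{R,z}|\lesssim R^{-1}\ ,\qquad\int P^0_{R,z}\,dz\lesssim R^2\ .\label{P_bnds}
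\end{equation}

\begin{prop}[Three Point Morawetz Estimate]\label{mor_prop}
For $T\geq1$ and any time interval $I'$ of length at most $3T$:
\begin{equation}
\int_{I'}\int_1^T\int_{\R^2}\mathcal D_{R,z}(t)\ \frac{dz\,dR}{R^3}\,dt\ \lesssim\ T\ .\label{mor_est}
\end{equation}
\end{prop}

Energy conservation alone would give $T\log T$ on the right. The logarithm saved here is the source of all our decay.

\begin{proof}
Write $\pi^\mu=\TT^{0\mu}=(e,p)$. In this proof a subscript $k=1,2,3$ denotes evaluation at a point $x_k\in\R^2$, and $\chi_k=\chi_{R,z}(x_k)$. We drop the indices $R,z$ from $P$, and we form $m^2$ and $\Pi$ from $P$ as in \eqref{d_def}. Define:
\begin{equation}
M_{R,z}=\iiint\chi_1\chi_2\chi_3\,(e_1e_2-p_1\cdot p_2)\ p_3\cdot(x_3-x_1)\,dx_1dx_2dx_3\ ,\qquad
N_{R,z}=m^2\int\chi_{R,z}\,j^0\,dx\ .\label{three_pt}
\end{equation}

\step{1}{The derivative of $M$}
Note that $e_1e_2-p_1\cdot p_2=-\eta_{\mu\nu}\pi_1^\mu\pi_2^\nu$. Differentiate $M_{R,z}$ using $\partial_t\pi^\mu=-\partial_i\TT^{i\mu}$, and integrate by parts. Each derivative lands either on $x_3-x_1$ or on a cutoff. With $\overline\TT{}^{\mu\nu}=\int\chi_{R,z}\TT^{\mu\nu}dx$, the terms of the first kind come from $x_3$ and from $x_1$, and they add up to:
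\[
m^2\,\overline\TT{}^{ii}+\overline\TT{}^{i\mu}P_iP_\mu\ =\ \Pi_{i\mu}\overline\TT{}^{i\mu}\ .
\]
Since $\overline\TT{}^{0\mu}=P^\mu$ and $\Pi_{\nu\mu}P^\mu=0$, we may add $\Pi_{0\mu}\overline\TT{}^{0\mu}=0$ to this. Therefore:
\begin{equation}
\partial_tM_{R,z}=\int\chi_{R,z}\,\Pi_{\mu\nu}\TT^{\mu\nu}\,dx+\mathcal R_{R,z}\ ,\qquad
|\mathcal R_{R,z}|\lesssim\iiint|x_3-x_1|\,|\nabla(\chi_1\chi_2\chi_3)|\,e_1e_2e_3\ ,\label{M_dot}
\end{equation}
where $\nabla$ is the gradient in $(x_1,x_2,x_3)$.

\step{2}{Summing the error over scales}
Fix $x_1,x_2,x_3$. The function $\nabla(\chi_1\chi_2\chi_3)$ is $O(R^{-1})$, and it vanishes unless $|z-x_1|\leq2R$ and $|x_3-x_1|\leq4R$. Thus for $x_1\neq x_3$:
\[
\int_1^T\!\!\int|x_3-x_1|\,|\nabla(\chi_1\chi_2\chi_3)|\ \frac{dz\,dR}{R^3}\ \lesssim\ \int_{|x_3-x_1|/4}^\infty\frac{|x_3-x_1|}{R^2}\,dR\ =\ 4\ .
\]
The same support properties give $\int|M_{R,z}|\,dz\lesssim R^3$. Consequently, at each time:
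\begin{equation}
\int_1^T\!\!\int|\mathcal R_{R,z}|\ \frac{dz\,dR}{R^3}\lesssim1\ ,\qquad\int_1^T\!\!\int|M_{R,z}|\ \frac{dz\,dR}{R^3}\lesssim T\ .\label{M_bnds}
\end{equation}

\step{3}{The Higgs correction}
By \eqref{V_cond} the norm $\lp{\phi(t)}{L^{q_0}}$ is bounded, so H\"older's inequality gives $\int_{\DD_{2R}(z)}|j|\,dx\lesssim R^{1-2/q_0}$. We have:
\begin{equation}
\partial_tN_{R,z}=m^2\int\chi_{R,z}\,\partial_\mu j^\mu\,dx+\mathcal R'_{R,z}\ ,\qquad
\mathcal R'_{R,z}=(\partial_tm^2)\int\chi_{R,z}\,j^0dx+m^2\int\partial_i\chi_{R,z}\,j^idx\ .\label{N_dot}
\end{equation}
By \eqref{P_bnds} we have $m^2\lesssim P^0$ and $|\partial_tm^2|\lesssim P^0/R$. Hence $|\mathcal R'_{R,z}|\lesssim P^0R^{-2/q_0}$ and $|N_{R,z}|\lesssim P^0R$. The last bound in \eqref{P_bnds} now shows that \eqref{M_bnds} also holds for $\mathcal R'$ and $N$.

\step{4}{Conclusion}
Add \eqref{M_dot} and \eqref{N_dot}. By \eqref{trace_iden} and \eqref{V_cond}:
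\[
\mathcal D_{R,z}\ \leq\ \partial_t(M_{R,z}+N_{R,z})+|\mathcal R_{R,z}|+|\mathcal R'_{R,z}|\ .
\]
Integrating this against $R^{-3}dz\,dR\,dt$ yields \eqref{mor_est}.
\end{proof}


\section{Local Energy Estimates in a Rest Frame}\label{rest_sect}

In this section constants depend only on $G,W,V$. We show that the quantity in \eqref{d_rest} controls the whole energy density.

\begin{prop}[Magnetic Control of the Local Energy]\label{rest_prop}
There is $C_0=C_0(q_0,q_1)\geq1$ with the following property. Let $\Lambda\geq1$ and $1\leq r\leq\ell\leq L/4$. Suppose a solution with energy at most $\Lambda$ satisfies:
\begin{equation}
\int_{-1}^1\int_{\DD_L}\big(|B|^2+|D_x\phi|^2\big)\,dxdt\ \leq\ L^{-4}\ .\label{small_hyp}
\end{equation}
Then:
\begin{equation}
\int_{-\frac12}^{\frac12}\int_{\DD_r}e\,dxdt\ \lesssim\ \Lambda r^2\ell^{-\frac12}+(\Lambda\ell)^{C_0}L^{-\frac2{q_0}}\ .\label{rest_est}
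\end{equation}
\end{prop}

\subsection{Splitting into Higgs and electric estimates}

Write $X\lessapprox Y$ to mean $X\lesssim(\Lambda\ell)^CY$ for some $C=C(q_0,q_1)$. Let $\Omega=\DD_{4\ell}$. We write $\lp{\cdot}{q}$ for the $L^q(\Omega)$ norm at a fixed time, and $(\cdot,\cdot)$ for the $L^2(\Omega)$ inner product. Set:
\[
\zeta=\chi(x/\ell)\ ,\qquad\widetilde\zeta=\chi(x/2\ell)\ ,\qquad\mu=\ell^{-\frac12}\ .
\]
Both cutoffs are compactly supported in $\Omega$, and $\widetilde\zeta=1$ near the support of $\zeta$.

Let $H=H(t)=\mu^2-\Delta$ act on $\g$ valued functions on $\Omega$ with Dirichlet conditions, and put $\lp{u}{H}^2=\mu^2\lp{u}{2}^2+\lp{D_xu}{2}^2$. This is a smooth family of invertible elliptic operators, so $H^{-1}f$ is smooth in $(t,x)$ up to the boundary whenever $f$ is. The basic bounds for $H^{-1}$ are in Lemma \ref{ell_lem}. We measure the curl of $E$ through:
\[
w=H^{-1}(\zeta\curl E)\ .
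\]

\begin{lem}[Constituent estimates]\label{const_lem}
Under the hypotheses of Proposition \ref{rest_prop} the following hold.
\begin{enumerate}[I)]
\item The current satisfies $\sup_t\lp{J}{4/3}\lessapprox1$, and:
\begin{equation}
\int_{-1}^1\lp{J}{4/3}\,dt+\int_{-\frac12}^{\frac12}\int_{\DD_\ell}\big(|D_t\phi|^2+V(\phi)\big)\,dxdt\ \lessapprox\ L^{-\frac2{q_0}}\ .\label{higgs_est}
\end{equation}
\item The curl of $E$ is small on average:
\begin{equation}
\int_{-\frac12}^{\frac12}\lp{w}{H}^2\,dt\ \lessapprox\ L^{-2}\ .\label{curl_est}
\end{equation}
\item There is $C=C(q_0,q_1)$ such that at each fixed time:
\begin{equation}
\int_{\DD_r}|E|^2dx\ \lesssim\ \Lambda r^2\ell^{-\frac12}+(\Lambda\ell)^C\big(\lp{w}{H}+\lp{J}{4/3}+\lp{B}{2}\big)\ .\label{hodge_est}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}[Proof that Lemma \ref{const_lem} implies Proposition \ref{rest_prop}]
Integrate \eqref{hodge_est} over $|t|\leq\frac12$. By \eqref{small_hyp}, \eqref{higgs_est}, \eqref{curl_est}, and $q_0\geq2$, the last term contributes $\lessapprox L^{-2/q_0}$. The remaining parts of $e$ are bounded directly by \eqref{small_hyp} and \eqref{higgs_est}.
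\end{proof}

\subsection{Proof of the constituent estimates}

\begin{proof}[Proof of \eqref{higgs_est}]
We apply \eqref{poincare} with inner radius $4\ell$, first with outer radius $4\ell$ and then with outer radius $L$. For $q\in\{2,4,q_1\}$ this gives:
\[
\sup_t\lp{\phi}{q}\lessapprox1\ ,\qquad\Big(\int_{-1}^1\lp{\phi}{q}^2\,dt\Big)^{\frac12}\lessapprox L^{-1}+L^{-\frac2{q_0}}\lesssim L^{-\frac2{q_0}}\ .
\]
Both claims about $J$ follow from $\lp{J}{4/3}\lesssim\Lambda^{1/2}\lp{\phi}{4}$. From $V\lesssim|\phi|^2+|\phi|^{q_1}$ we also get $\int_{-1}^1\int_\Omega V\lessapprox L^{-2/q_0}$. Finally, integrating \eqref{j_iden} against $\chi(2t)\zeta(x)$ and using \eqref{V_cond} gives:
\[
\int_{-\frac12}^{\frac12}\int_{\DD_\ell}|D_t\phi|^2\ \lesssim\ \int_{-1}^1\int_\Omega\big(|D_x\phi|^2+V\big)+\Lambda^{\frac12}\int_{-1}^1\lp{\phi}{2}\,dt\ \lessapprox\ L^{-\frac2{q_0}}\ .\qedhere
\]
\end{proof}

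\begin{proof}[Proof of \eqref{curl_est}]
We use $u=H^{-1}(\zeta B)$ as a multiplier for the wave equation \eqref{B_wave}.

\step{1}{Size of $u$ and $w$}
Lemma \ref{ell_lem} gives:
\begin{equation}
\lp{u}{\infty}+\lp{\Delta(\zeta u)}{2}+\lp{D_x(\zeta u)}{4}\ \lessapprox\ \lp{B}{2}\ .\label{u_bnd}
\end{equation}
Integrating by parts and using $|\nabla\zeta|\lesssim\mu$, we have $\lp{w}{H}^2=(\zeta\curl E,w)\lesssim\lp{E}{2}\lp{w}{H}$. Together with \eqref{lady} this shows:
\begin{equation}
\lp{w}{H}+\lp{w}{2}+\lp{w}{4}\ \lessapprox\ 1\ .\label{w_bnd}
\end{equation}

\step{2}{The multiplier identity}
By the Gauss law in \eqref{maxwell}:
\[
[D_t,\Delta]u=[E_i,D_iu]+D_i[E_i,u]=2D_i[E_i,u]+[J_0,u]\ .
\]
Also $\zeta D_tB=Hw$. Thus, applying $D_t$ to $Hu=\zeta B$ gives:
\[
HD_tu=Hw+2D_i[E_i,u]+[J_0,u]\ .
\]
Both $w$ and $D_tu$ vanish on $\partial\Omega$, so $(\zeta D_tB,D_tu)=(w,HD_tu)$. Let $f(t)=(\zeta D_tB,u)=(w,\zeta B)$. Using \eqref{B_wave} and integrating by parts we obtain:
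\begin{multline*}
f'=\lp{w}{H}^2-2(D_iw,[E_i,u])+(w,[J_0,u])\\
+(B,\Delta(\zeta u))+2([E_1,E_2],\zeta u)+(J_2,D_1(\zeta u))-(J_1,D_2(\zeta u))\ .
\end{multline*}

\step{3}{Integration in time}
Every term on the right after the first contains a factor of $u$. By H\"older's inequality, \eqref{u_bnd}, \eqref{w_bnd}, and $\lp{E}{2}+\lp{B}{2}+\lp{J}{4/3}\lessapprox1$, we get:
\[
\big|f'-\lp{w}{H}^2\big|+|f|\ \lessapprox\ \lp{B}{2}\ .
\]
Now integrate against $\chi(2t)$, move the derivative from $f$ to the cutoff, and use $\int_{-1}^1\lp{B}{2}\,dt\lesssim L^{-2}$.
\end{proof}

\begin{proof}[Proof of \eqref{hodge_est}]
Let $Y_i=\zeta E_i$ and $Z_i=H^{-1}Y_i$, so that $Y=\mu^2Z-\Delta Z$. We estimate the two pieces separately.

\step{1}{The low frequency piece}
By \eqref{res_bnd} we have $\lp{\mu^2Z}{\infty}\lesssim\mu\Lambda^{1/2}$. Hence $\int_{\DD_r}|\mu^2Z|^2dx\lesssim\Lambda r^2\ell^{-1}$.

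\step{2}{The high frequency piece}
We have $(Y,-\Delta Z)=\lp{\Delta Z}{2}^2+\mu^2\lp{D_xZ}{2}^2$. Since $Y$ has compact support and $[D_1,D_2]=[B,\cdot\,]$, integration by parts gives:
\begin{equation}
\lp{\Delta Z}{2}^2\ \leq\ (\dv Y,\dv Z)+(\curl Y,\curl Z)+(Y_1,[B,Z_2])-(Y_2,[B,Z_1])\ .\label{weitz}
\end{equation}
Here:
\[
\dv Y=-\zeta J_0+O(\ell^{-1}|E|)\ ,\qquad\curl Y=Hw+O(\ell^{-1}|E|)\ .
\]
By \eqref{res_bnd} the two error terms contribute $\lesssim\ell^{-1}\lp{E}{2}\lp{D_xZ}{2}\lesssim\Lambda\ell^{-1/2}$ to \eqref{weitz}. The functions $\zeta J_0$ and $Hw$ are supported where $\widetilde\zeta=1$, so when pairing with them we may replace $Z$ by $\widetilde\zeta Z$. Then \eqref{int_bnd} gives:
\[
|(\zeta J_0,\dv Z)|+|(Hw,\curl Z)|\ \lesssim\ \lp{J}{4/3}\lp{D_x(\widetilde\zeta Z)}{4}+\lp{w}{H}\lp{D_x(\widetilde\zeta Z)}{H}\ \lessapprox\ \lp{J}{4/3}+\lp{w}{H}\ .
\]
The last two terms of \eqref{weitz} are $\lesssim\lp{Y}{2}\lp{B}{2}\lp{Z}{\infty}\lessapprox\lp{B}{2}$. Since $Y=E$ on $\DD_r$, this proves \eqref{hodge_est}.
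\end{proof}


\section{Proof of the Excess Energy Estimate}\label{main_sect}

\begin{proof}[Proof of Theorem \ref{main_thm}]
With $C_0$ as in Proposition \ref{rest_prop} set $K=\frac{q_0}2(17C_0+3)$ and $\delta=(5K+4)^{-1}$. Let $\rho=(\log T)^\delta$ and:
\[
\Lambda=\rho\ ,\qquad r=\rho^2\ ,\qquad\ell=\rho^{16}\ ,\qquad L=\rho^K\ ,\qquad S=\rho L\ .
\]
With these choices the right side of \eqref{rest_est} equals $2\rho^{-3}$. Because $\Ex_\rho\leq\En$, we may assume that $T$ is large in terms of $G,W,V$ and the energy bound. For the same reason it suffices to show:
\begin{equation}
|\mathcal B|\ \lesssim\ \rho^{-1}T\ ,\qquad\hbox{where\ \ }\mathcal B=\{t\in I:\ \Ex_\rho(t)>\rho^{-1}\}\ .\label{bad_set}
\end{equation}
Fix $t_0\in\mathcal B$. There is a point $y$ such that:
\begin{equation}
\int_{\DD_\rho(y)}(e-\omega\cdot p)(t_0,x)\,dx>\rho^{-1}\qquad\hbox{for all\ \ }|\omega|=1\ .\label{conc}
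\end{equation}
In the first three steps we also fix $R$ and $z$ with $\sqrt T\leq R\leq T$ and $|z-y|\leq R/2$. Since $S$ is a power of $\log T$, we have $\chi_{R,z}=1$ on $\DD_S(y)$.

\step{1}{The local rest frame}
Let $P=P_{R,z}(t_0)=(P^0,\vec P)$. Since $e-\omega\cdot p\geq0$ everywhere, \eqref{conc} gives $P^0-|\vec P|\geq\rho^{-1}$. Hence $P$ is timelike, and:
\begin{equation}
m^2\geq\rho^{-1}P^0\geq\rho^{-2}\ ,\qquad\gamma:=P^0/m\leq(\En\rho)^{\frac12}\ .\label{gamma_bnd}
\end{equation}
Let $(t',x')$ be the boosted frame with origin $(t_0,y)$ and $\partial_{t'}=P/m$. By Lemma \ref{flux_lem} the energy in this frame is at most $4\gamma\En\leq\Lambda$. Moreover $2\gamma L\leq S$, so:
\begin{equation}
\mathcal C:=\{|t'|\leq1,\ |x'|\leq L\}\ \subseteq\ \{|t-t_0|\leq S,\ |x-y|\leq S\}\ .\label{cyl}
\end{equation}

\step{2}{A lower bound in the rest frame}
We claim that:
\begin{equation}
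\iint_{\mathcal C}\big(|B'|^2+|D_{x'}\phi|^2\big)\,dx'dt'\ >\ L^{-4}\ .\label{lower}
\end{equation}
Suppose not. The system \eqref{YMH} is Lorentz invariant, so Proposition \ref{rest_prop} applies in the primed frame. It provides a time $|t_1'|\leq\frac12$ at which the disc $\Sigma'=\{t'=t_1',\ |x'|\leq r\}$ carries primed energy $O(\rho^{-3})$.

On the disc $\Sigma=\{t_0\}\times\DD_\rho(y)$ both $|t'|$ and $|x'|$ are at most $\gamma\rho$. Since $2\gamma\rho+1\leq r$, this disc lies in the cone of dependence of $\Sigma'$. Now \eqref{flux2} gives $\int_\Sigma e\lesssim\gamma\rho^{-3}\lesssim\rho^{-2}$. For large $T$ this contradicts \eqref{conc}.

\step{3}{A lower bound for the Morawetz density}
Combining \eqref{d_rest} with \eqref{gamma_bnd}--\eqref{lower}, and using $dx'dt'=dxdt$:
\[
\int_{|t-t_0|\leq S}\int\chi_{R,z}\,d(P)\,dxdt\ \geq\ \rho^{-2}L^{-4}\ .
\]
The density $d(P)$ is a quadratic form in $P$ whose coefficients are $O(e)$. By \eqref{P_bnds}, replacing $P$ with $P_{R,z}(t)$ changes the left side by $O(S^2T^{-1/2})$. This is negligible compared with any power of $\log T$. Therefore:
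\begin{equation}
\int_{|t-t_0|\leq S}\mathcal D_{R,z}(t)\,dt\ \geq\ \tfrac12\rho^{-2}L^{-4}\ .\label{D_lower}
\end{equation}

\step{4}{Summing over scales and times}
Let $h(t)=\int_1^T\!\int\mathcal D_{R,z}(t)R^{-3}dz\,dR$. Integrating \eqref{D_lower} over $|z-y|\leq R/2$ and $\sqrt T\leq R\leq T$ gives:
\[
\int_{|t-t_0|\leq S}h(t)\,dt\ \gtrsim\ \rho^{-2}L^{-4}\log T\qquad\hbox{for all\ \ }t_0\in\mathcal B\ .
\]
Integrate this over $t_0\in\mathcal B$, and apply Proposition \ref{mor_prop} on $I'=I+[-S,S]$. The result is:
\[
|\mathcal B|\,\rho^{-2}L^{-4}\log T\ \lesssim\ S\int_{I'}h\,dt\ \lesssim\ ST\ .
\]
Thus $|\mathcal B|\lesssim\rho^{5K+3}T/\log T=\rho^{-1}T$, which is \eqref{bad_set}.
\end{proof}


\section{Estimates for the Local Energy and the Fields}\label{field_sect}

Here we prove Theorem \ref{decay_thm}. A field with small excess energy looks locally like a beam moving at the speed of light. The next lemma shows that such a beam leaves any timelike observer behind, and that it is weakly small.

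\begin{lem}[Fields with small excess energy]\label{beam_lem}
For any finite energy solution and any time $t_0$ the following hold.
\begin{enumerate}[I)]
\item If $|\dot y|\leq\lambda<1$ and $\tau\geq1$, then:
\begin{equation}
\frac{1-\lambda}{\tau}\int_{t_0}^{t_0+\tau}\int_{\DD_1(y(t))}e\,dxdt\ \lesssim\ \tau^{-1}+\Ex_{8\tau}(t_0)^{\frac12}\ .\label{beam1}
\end{equation}
\item If $\sigma\geq1$, then:
\begin{equation}
\lp{F(t_0)}{\mathcal X}\ \lesssim\ \sigma^{-\frac12}+\sigma\,\Ex_{3\sigma}(t_0)^{\frac1{q_0}}\ .\label{beam2}
\end{equation}
\item The Higgs field obeys:
\begin{equation}
\int|\phi(t_0)|^{q_0+2}\,dx\ \lesssim\ \Ex_1(t_0)^{\frac2{q_0}}\ .\label{beam3}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}[Proof that Lemma \ref{beam_lem} implies Theorem \ref{decay_thm}]
By \eqref{diamag} and the Gagliardo--Nirenberg inequality, $\lp{\phi(t)}{L^q}\lesssim_q1$ for $q_0\leq q<\infty$. Thus all three integrands are bounded, and we may assume that $T$ is large. In each case we average over $t_0\in I$ and apply Jensen's inequality and \eqref{main_est}.

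For \eqref{LE_est} use \eqref{beam1} with $\tau=\rho/8$. The ends of the interval cost $O(\tau/T)$, which is acceptable. For \eqref{F_est} use \eqref{beam2} with $\sigma=\rho^{2/(3q_0)}\leq\rho/3$. For \eqref{phi_est} interpolate \eqref{beam3} with the uniform $L^q$ bounds above.
\end{proof}

\begin{proof}[Proof of \eqref{beam1}]
Let $\nu=\Ex_{8\tau}(t_0)$ and $y_0=y(t_0)$. Choose $\omega$ to attain the minimum in \eqref{excess} for the disc $\DD_{8\tau}(y_0)$. For $t_0\leq t\leq t_0+\tau$, estimate \eqref{flux} with $X=(1,\omega)$ gives $\int_{\DD_{7\tau}(y_0)}(e-\omega\cdot p)\,dx\leq2\nu$. From $|p|\leq e$ we have $|p-\omega e|^2\leq2e(e-\omega\cdot p)$, and so:
\begin{equation}
\int_{\DD_{7\tau}(y_0)}|p-\omega e|\,dx\ \lesssim\ \nu^{\frac12}\ .\label{almost_null}
\end{equation}
Let $g(s)=\int_{-\infty}^s\chi$, and set:
\[
f(t,x)=g\big(\omega\cdot(x-y(t))\big)\ \chi\Big(\frac{x-y_0-(t-t_0)\omega}{3\tau}\Big)\ .
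\]
For the times in question $f$ is supported in $\DD_{7\tau}(y_0)$, and $|f|+|\nabla_xf|\lesssim1$. The second factor equals $1$ on $\DD_1(y(t))$ and is annihilated by $\partial_t+\omega\cdot\nabla$. Hence $(\partial_t+\omega\cdot\nabla)f$ is nonnegative, and it is at least $1-\lambda$ on $\DD_1(y(t))$. For almost every $t$:
\[
\frac d{dt}\int fe\,dx=\int e\,(\partial_t+\omega\cdot\nabla)f\,dx+\int(p-\omega e)\cdot\nabla f\,dx\ .
\]
Integrating in time and using \eqref{almost_null} gives \eqref{beam1}.
\end{proof}

\begin{proof}[Proof of \eqref{beam2}]
Let $\nu=\Ex_{3\sigma}(t_0)$, and let $\psi$ be a test function as in the definition of $\mathcal X$. After a translation and rotation, $\psi$ is supported in $\DD_1$, and the minimum in \eqref{excess} for $\DD_{3\sigma}$ is attained at $\omega=(1,0)$. By \eqref{null_iden} and $\nu\lesssim1$:
\begin{equation}
\lp{E_1}{L^2(\DD_{3\sigma})}+\lp{B+E_2}{L^2(\DD_{3\sigma})}+\lp{\phi}{L^{q_0}(\DD_{3\sigma})}\ \lesssim\ \nu^{\frac1{q_0}}\ .\label{good_comp}
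\end{equation}
So it remains only to bound $\int\la E_2,\psi\ra dx$.

Solve the ODE $D_2\varphi=\psi$ with $\varphi=0$ for $x^2\leq-1$. Parallel transport is an isometry, so $|\varphi|\leq2$. Also $\varphi$ vanishes for $|x^1|\geq1$. Let $\mathcal S=\{|x^1|\leq1,\ |x^2|\leq2\sigma\}\subseteq\DD_{3\sigma}$. Integrating the equation $D_2D_1\varphi=D_1\psi-[B,\varphi]$ in $x^2$ gives $\lp{D_1\varphi}{L^2(\mathcal S)}\lesssim\sigma$.

With $\vartheta=\chi(x^2/\sigma)$ we have $\psi=D_2(\vartheta\varphi)-(\partial_2\vartheta)\varphi$. The Gauss law then yields:
\[
\int\la E_2,\psi\ra\,dx=\int_{\mathcal S}\Big(\vartheta\la J_0,\varphi\ra-\vartheta\la E_1,D_1\varphi\ra-(\partial_2\vartheta)\la E_2,\varphi\ra\Big)\,dx\ .
\]
By \eqref{good_comp} the first term is $\lesssim\lp{\phi}{L^2(\mathcal S)}\lesssim\sigma^{1/2}\nu^{1/q_0}$, and the second is $\lesssim\sigma\nu^{1/q_0}$. The third is $\lesssim\sigma^{-1}|\mathcal S|^{1/2}\lesssim\sigma^{-1/2}$.
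\end{proof}

\begin{proof}[Proof of \eqref{beam3}]
This is the argument behind the vanishing lemma of Lions \cite{Li}. On a unit square $Q$ apply $W^{1,1}(Q)\subset L^2(Q)$ to $|\phi|^{1+q_0/2}$. By \eqref{diamag} and the Cauchy--Schwarz inequality:
\[
\int_Q|\phi|^{q_0+2}dx\ \lesssim\ \lp{\phi}{L^{q_0}(Q)}^{q_0}\lp{D_x\phi}{L^2(Q)}^2+\lp{\phi}{L^{q_0}(Q)}^{q_0+2}\ .
\]
By \eqref{null_iden} we have $V\leq e-\omega\cdot p$ for all $\omega$, so $\lp{\phi}{L^{q_0}(Q)}^{q_0}\lesssim\Ex_1$. Summing over a tiling of the plane gives the bound $\Ex_1+\Ex_1^{2/q_0}\lesssim\Ex_1^{2/q_0}$.
\end{proof}


\section{Lumps and Radiation Fields}\label{lump_sect}

\begin{proof}[Proof of Theorem \ref{lump_thm}]
We take the two parts in order.

\Part{1}{Proof of \eqref{no_lump}}
Let $\mathcal P=\int p\,dx$ and $\beta=\frac12(\En-|\mathcal P|)$. Suppose that $\beta=0$. Then $e=\omega\cdot p$ everywhere with $\omega=\mathcal P/|\mathcal P|$, and hence $\Ex_\rho=0$ for all $\rho$. Letting $\sigma\to\infty$ in \eqref{beam2} gives $F=0$, while \eqref{beam3} gives $\phi=0$. This contradicts $\En>0$, so $\beta>0$.

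Given a disc $\DD_\rho(y)$, choose $\omega$ to attain the minimum in \eqref{excess}. Then:
\[
2\beta\ \leq\ \int_{\R^2}(e-\omega\cdot p)\,dx\ \leq\ \Ex_\rho(t)+2\Big(\En-\int_{\DD_\rho(y)}e\,dx\Big)\ .
\]
By Theorem \ref{main_thm} and monotonicity in $\rho$ we have $\liminf_{t\to\infty}\Ex_\rho(t)=0$ for each fixed $\rho$. This proves \eqref{no_lump}. For a solution which is periodic up to symmetries, the supremum in \eqref{no_lump} is periodic in $t$. By finite speed of propagation it would tend to $\En$ uniformly as $\rho\to\infty$, which is impossible.

\Part{2}{Proof of \eqref{spread}}
Let $\mathcal I(t)=\int|x|^2e\,dx$. For the weights $v=|x|\chi(x/R)$ we have $|\frac d{dt}\int v^2e|\lesssim(\int v^2e)^{1/2}$ uniformly in $R$. Thus $\mathcal I$ is locally bounded, and we may remove the cutoff in the virial identities. Since $\TT^{ii}=|B|^2$ when $W=\{0\}$, these read:
\[
\mathcal I'=2\int x\cdot p\,dx\ ,\qquad\mathcal I''=2\int|B|^2dx\ .
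\]
From $|p|\leq|B||E|$ and $|E|^2\leq2e$ we get $(\mathcal I')^2\leq4\mathcal I\mathcal I''$. This says that $\mathcal I^{3/4}$ is convex. If $\mathcal I$ were bounded on $[0,\infty)$, Chebyshev's inequality would contradict \eqref{no_lump}. An unbounded nonnegative convex function on $[0,\infty)$ grows at least linearly, and \eqref{spread} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rad_prop}]
Fix $s_0>0$ and let $g(s)=\int_{-\infty}^s\chi(s'/s_0)\,ds'$. For large $t$:
\[
\frac d{dt}\int g(r-t)\,e\,dx=-\int g'(r-t)(e-p_r)\,dx\ .
\]
By \eqref{null_iden} we have $e-p_r\geq\frac12|E_r|^2$. Integrating in time gives:
\[
\int^\infty\Big(\iint_{|s|\leq s_0}|rE_r|^2\,dsd\theta\Big)\frac{dt}t\ <\ \infty\ .
\]
Hence $rE_r\to0$ in $L^2(|s|\leq s_0)$ along some sequence $t_n\to\infty$. In polar coordinates the Gauss law is:
\[
\partial_s(rE_r)+[A_r,rE_r]+\partial_\theta E_\perp+[\sqrt rA_\perp,\sqrt rE_\perp]=0\ .
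\]
Along $t_n$ the first three terms tend to zero as distributions on $|s|<s_0$, and the last tends to $-[a,\partial_sa]$ in $L^1$. As $s_0$ is arbitrary this finishes the proof.
\end{proof}


\appendix
\section{Covariant Elliptic Inequalities}

The constants here do not depend on the connection. The starting point is the diamagnetic inequality for functions with values in an orthogonal representation of $G$ (see e.g.\ \cite{JT}):
\begin{equation}
\big|\nabla|u|\big|\ \leq\ |D_xu|\ .\label{diamag}
\end{equation}
Combined with Ladyzhenskaya's inequality it gives, for $u$ vanishing on the boundary of a disc:
\begin{equation}
\lp{u}{4}^2\ \lesssim\ \lp{u}{2}\lp{D_xu}{2}\ .\label{lady}
\end{equation}

\begin{lem}[Poincar\'e inequality]
For $1\leq s\leq L$ and $2\leq q<\infty$:
\begin{equation}
\lp{\phi}{L^q(\DD_s)}\ \lesssim_q\ L\lp{D_x\phi}{L^2(\DD_L)}+sL^{-\frac2{q_0}}\lp{\phi}{L^{q_0}(\R^2)}\ .\label{poincare}
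\end{equation}
\end{lem}

\begin{lem}[Resolvent bounds]\label{ell_lem}
Let $\Omega$ be a disc and $0<\mu\leq1$. Suppose $u:\overline\Omega\to\g$ is smooth, vanishes on $\partial\Omega$, and solves $(\mu^2-\Delta)u=f$. Then, with norms as in Section \ref{rest_sect}:
\begin{equation}
\mu^2\lp{u}{2}+\mu\lp{D_xu}{2}+\lp{\Delta u}{2}+\mu\lp{u}{\infty}\ \lesssim\ \lp{f}{2}\ .\label{res_bnd}
\end{equation}
If $\zeta\in C_c^\infty(\Omega)$ has $\lp{\zeta}{C^2}\lesssim1$, then in addition:
\begin{equation}
\lp{D_x(\zeta u)}{H}+\lp{D_x(\zeta u)}{4}\ \lesssim\ \mu^{-2}\big(1+\lp{B}{2}\big)\lp{f}{2}\ .\label{int_bnd}
\end{equation}
\end{lem}

\begin{proof}[Proof of \eqref{poincare}]
Let $\alpha$ be the mean of $|\phi|$ on $\DD_L$. By H\"older's inequality $\alpha\lesssim L^{-2/q_0}\lp{\phi}{L^{q_0}}$. The Sobolev--Poincar\'e inequality and \eqref{diamag} give $\lp{|\phi|-\alpha}{L^q(\DD_L)}\lesssim_qL^{2/q}\lp{D_x\phi}{L^2(\DD_L)}$. Now use the triangle inequality on $\DD_s$.
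\end{proof}

\begin{proof}[Proof of \eqref{res_bnd}]
The first three terms are handled by the identity:
\[
\lp{f}{2}^2=\mu^4\lp{u}{2}^2+2\mu^2\lp{D_xu}{2}^2+\lp{\Delta u}{2}^2\ .
\]
For the last we use Kato's inequality. Let $v=(|u|^2+\epsilon^2)^{1/2}$. Then $|\nabla v|\leq|D_xu|$, and so:
\[
\partial_i\partial_iv\ \geq\ v^{-1}\la u,\Delta u\ra\ \geq\ \mu^2v^{-1}|u|^2-|f|\ \geq\ \mu^2(v-\epsilon)-|f|\ .
\]
Let $G_\mu$ be the fundamental solution of $\mu^2-\partial_i\partial_i$ on $\R^2$, which is positive. The maximum principle gives $v-\epsilon\leq G_\mu*(1_\Omega|f|)$ in $\Omega$. By Plancherel's theorem $\lp{G_\mu}{L^2}\lesssim\mu^{-1}$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{int_bnd}]
Let $v=\zeta u$. By \eqref{res_bnd}:
\[
\lp{v}{\infty}+\lp{D_xv}{2}+\lp{\Delta v}{2}\ \lesssim\ \mu^{-2}\lp{f}{2}\ .
\]
Two integrations by parts give $(D_1^2v,D_2^2v)=(D_2D_1v,D_1D_2v)-(D_1v,[B,D_2v])$. Together with $D_1D_2v-D_2D_1v=[B,v]$ this yields the Bochner identity:
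\[
\lp{D_x^2v}{2}^2:=\sum_{i,j}\lp{D_iD_jv}{2}^2=\lp{\Delta v}{2}^2+\lp{[B,v]}{2}^2+2(D_1v,[B,D_2v])\ .
\]
By \eqref{lady} the last term is $\lesssim\lp{B}{2}\lp{D_xv}{2}\lp{D_x^2v}{2}$. Therefore:
\[
\lp{D_x^2v}{2}\ \lesssim\ \lp{\Delta v}{2}+\lp{B}{2}\big(\lp{v}{\infty}+\lp{D_xv}{2}\big)\ .
\]
This bounds $\lp{D_xv}{H}$, and another use of \eqref{lady} bounds $\lp{D_xv}{4}$.
\end{proof}


\end{document}
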